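# Optimal Rates for Boosted Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least squares boosting fits a small tree to the current residuals, adds a fraction $\varepsilon$ of it to the model, and repeats. It has long been conjectured to behave, for small $\varepsilon$, like a Lasso fit on the set of all trees. Boosting, however, neither penalizes nor refits its coefficients, and the arguments that give minimax rates for the Lasso do not apply to it. We prove optimal rates for boosting itself, stopped early. There are three results: (1) For additive models with components of bounded variation, and dependent covariates, boosted stumps come arbitrarily close to the minimax rate $n^{-2/3}$. (2) For interaction models of order $d$, boosted trees attain Stone's rate $n^{-2\alpha/(2\alpha+d)}$, up to logarithms, on every design and over a range of smoothness $\alpha$ proportional to $d$. (3) When the regression function is a combination of sign-valued trees with bounded absolute norm, the squared error is $O(n^{-0.55})$ in any fixed dimension. In all three, $\varepsilon$ may be a constant independent of the sample size.

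## 1. Introduction.

The last section of Efron, Hastie, Johnstone and Tibshirani (2004) asks why boosting works and why shrinkage matters to it. Their proposed answer, following Hastie, Tibshirani and Friedman (2001), is that least squares boosting [Friedman (2001)] is Forward Stagewise regression with trees for predictors, and that Stagewise is nearly the Lasso. If so, boosted trees should predict about as well as a Lasso fit on trees.

A good deal is known on the Lasso side. Explicit control of the coefficients gives optimal or nearly optimal rates for step functions of one variable [Mammen and van de Geer (1997)], for additive models [Sadhanala and Tibshirani (2019)] and for sums of boxes [Fang, Guntuboyina and Sen (2021)]. Greedy algorithms inherit good rates when they are altered to refit or rescale their earlier terms [Barron, Cohen, Dahmen and DeVore (2008)], or to include a Lasso step [Schuler, Li and van der Laan (2022)].

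Less is known about boosting itself. Bühlmann and Yu (2003) obtained optimal rates when the base learner is a fixed linear smoother. For greedily chosen learners there are the consistency theorems of Zhang and Yu (2005) and Bühlmann (2006), and a Lasso-type bound under a structural condition [Su, Li and Liu (2026)]. Stagewise and the Lasso agree exactly for step functions of a single covariate [Hastie, Taylor, Tibshirani and Walther (2007)]. We know of no earlier optimal rate for greedy boosting of trees in more than one covariate.

The difficulty is that boosting corrects a poor choice of tree only by adding more trees, and the corrections need correcting in turn. For general predictors and $\varepsilon=1$, this provably costs a power in the rate of approximation [Klusowski and Siegel (2023)]. We show that with trees and small $\varepsilon$ the cost is negligible in several of the standard nonparametric models. Table 1 summarizes the results.

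**Table 1.** *Squared error of boosting, ignoring logarithms; $\delta>0$ is arbitrarily small.*

| Base learner | Regression function | Boosting | Minimax |
|---|---|---|---|
| Least squares stumps | Additive, bounded variation | $n^{-2/3+\delta}$ | $n^{-2/3}$ |
| Sign trees, depth $d$ | Order $d$, smoothness $\alpha<13d/21$ | $n^{-2\alpha/(2\alpha+d)}$ | the same |
| Least squares trees, depth $2d$ | Order $d$, smoothness $\alpha<13d/42$ | $n^{-2\alpha/(2\alpha+d)}$ | the same |
| Sign trees, depth $d$ | Bounded absolute norm | $n^{-0.55}$ | $n^{-2/3}$ |

The first two rows together cover Lipschitz interaction models of every order. The last row falls short of the minimax rate.

Section 2 states the theorems. Section 3 compares boosting with idealized Stagewise run on noiseless data, and Section 4 gives two general properties of that procedure. Sections 5 and 6 verify the theorems, with two technical lemmas deferred to the Appendix.

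## 2. Boosting with trees.

For $n$-vectors write $\langle u,v\rangle=n^{-1}\sum u_iv_i$ and $\|u\|^2=\langle u,u\rangle$. A *dictionary* is a compact set $\mathcal D=-\mathcal D$ of unit vectors, with linear span $\mathcal H$. The maximum correlation and the absolute norm are

$$C(r)=\max_{g\in\mathcal D}\langle g,r\rangle,\qquad T(h)=\min\Big\{\sum|\beta_i|:\ h=\sum\beta_ig_i,\ g_i\in\mathcal D\Big\}.$$

Thus $\|h\|\le T(h)$ and $|\langle h,r\rangle|\le T(h)C(r)$. The Lasso minimizes $\|y-h\|$ subject to $T(h)\le t$.

Boosting starts at $\widehat\mu=0$ and repeats

$$\widehat\mu\ \to\ \widehat\mu+\varepsilon\,C(y-\widehat\mu)\,\widehat g,\qquad \widehat g\in\arg\max_{g\in\mathcal D}\langle g,y-\widehat\mu\rangle. \tag{2.1}$$

We traverse each step at unit speed and let $\widehat\mu(t)$ be the fit after total length $t$, so that $T(\widehat\mu(t))\le t$. If the step lengths have a finite sum, the fit converges to a point where $C(y-\widehat\mu)=0$, and we hold it there.

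Two kinds of trees will be used, both splitting on one covariate at a time.

- For *least squares trees* of a given depth, $\mathcal D$ contains every unit vector that is constant on the leaves of some tree of at most that depth. Then (2.1) adds $\varepsilon$ times the best fitting regression tree.
- For *sign trees*, $\mathcal D$ contains the trees with leaf values $\pm1$. These are the base learners of classical boosting.

### 2.1. Stumps and additive models.

Let $(x_i,y_i)$, $i=1,\dots,n$, be independent. The covariate vectors have a distribution $P$ on $[0,1]^p$ whose density lies between $1/b$ and $b$, and

$$y_i=f(x_i)+z_i,\qquad z_i\sim N(0,\sigma^2), \tag{2.2}$$

with noise independent of the covariates. Suppose $f(x)=\sum_j f_j(x_j)$, and that the total variations of the $f_j$ sum to at most $V$.

We subtract the mean $\bar y$, boost least squares stumps (trees of depth one), and add $\bar y$ back. Call the resulting function $\widehat f_t$. As in histogram implementations, splits are restricted to multiples of $1/M$. We require only that $n^{2/3}\le M\le n^{1-a}$ for some fixed $a\in(0,1/3)$.

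**Theorem 1.** *For all large $n$, with probability at least $1-4/n$,*

$$\int(\widehat f_t-f)^2\,dP\le c\,(t/n)^{2/3}\log n \tag{2.3}$$

*in each of the following cases:*

(a) *$0<\gamma\le 1/2$, $\ \varepsilon\le 12^{-2/(3\gamma)}/16$ and $t=n^\gamma$;*

(b) *the density of $P$ is Lipschitz, $\varepsilon\le n^{-a}$, and $t$ is a sufficiently large constant.*

*The constants depend on $P,V,\sigma,a$ and $\gamma$, but not on $f$, $M$ or $\varepsilon$.*

The minimax rate for this model is $n^{-2/3}$. Estimators linear in $y$ cannot do better than $n^{-1/2}$, even with one covariate [Donoho and Johnstone (1998)]. The greedy choice of splits is therefore essential to (2.3).

### 2.2. Larger trees.

Now let $x_1,\dots,x_n\in[0,1]^p$ be arbitrary fixed points, keep (2.2), and put $\mu_i=f(x_i)$. We say that $f$ has *order $d$ and smoothness $\alpha$* if it is a sum of functions, one for each set of $d$ covariates, with Hölder $C^\alpha$ norms at most $V$. Smoothness 1 means Lipschitz.

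**Theorem 2.** *In each case below there is an $\varepsilon_0>0$ such that the stated bound holds with probability at least $1-2/n$, for all $\varepsilon\le\varepsilon_0$, all large $n$ and every design.*

(a) *Let $f$ have order $d$ and smoothness $\alpha<13d/21$. With sign trees of depth $d$ and $t=n^{(d-\alpha)/(d+2\alpha)}$,*

$$\|\widehat\mu(t)-\mu\|^2\le c\,n^{-2\alpha/(2\alpha+d)}(\log n)^{2d}.$$

(b) *Let $f$ have order $d$ and smoothness $\alpha<13d/42$. With least squares trees of depth $2d$ and $t=(n/\log n)^{(d-2\alpha)/(2d+4\alpha)}$,*

$$\|\widehat\mu(t)-\mu\|^2\le c\,(\log n/n)^{2\alpha/(2\alpha+d)}.$$

(c) *With sign trees of depth $d$, any $\mu$ having $T(\mu)\le V$, and $t=n^{5/29}$,*

$$\|\widehat\mu(t)-\mu\|^2\le c\,n^{-0.55}.$$

*Here $c$ depends on $p,d,\alpha,V,\sigma$. The number $\varepsilon_0$ depends only on $\alpha/d$, and is absolute in* (c).

The exponent in (a) and (b) is the minimax exponent for evenly spread designs [Stone (1982, 1994)]. Notice that $\alpha$ can exceed 1. With $d=4$ and $\alpha=2$, part (a) gives $n^{-1/2}$, whereas a single piecewise constant tree is limited to $n^{-1/3}$.

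## 3. The boosting–Stagewise relationship.

Idealized Stagewise moves a residual $e\in\mathcal H$ according to

$$e'(t)=-v(t),\qquad v(t)\in\operatorname{conv}\{g\in\mathcal D:\langle g,e(t)\rangle=C(e(t))\}. \tag{3.1}$$

The vectors $g$ appearing in (3.1) are called *active*. This is the gradient flow of the convex function $C$, the continuous version of the subgradient description of Freund, Grigas and Mazumder (2017). From each starting point $e_0$ it has a unique Lipschitz solution $e(t)=S_te_0$, and for almost every $t$,

$$(\|e\|^2)'=-2C(e),\qquad C(e)'=-\|v\|^2$$

[Brezis (1973), Chapter 3]. Both $\|e\|$ and $C(e)$ therefore decrease, and for $s\le t$,

$$T(e(t))\le T(e_0)+t,\qquad C(e(t))\le\frac{\|e_0\|^2}{2t},\qquad \Big(\int_s^t\|v\|\Big)^2\le(t-s)\big[C(e(s))-C(e(t))\big]. \tag{3.2}$$

Since $C$ is a norm on the finite-dimensional space $\mathcal H$, the flow reaches zero in finite time.

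We use two conditions, one on the dictionary and one on the noise.

**Reduction condition $R(\theta,K,\Lambda)$.** For every $e\in\mathcal H$, we have $\|S_te\|\le\theta\|e\|$ whenever $t\ge K\,T(e)+\Lambda\|e\|$.

**Noise condition.** A vector $\xi$ has *level $\rho$ at length $t$* if $|\langle\xi,u\rangle|\le\rho\|u\|+\rho^2$ for all $u\in\mathcal H$ with $T(u)\le 2t$.

Our first lemma shows what shrinkage does. From any point on its path, boosting follows the noiseless flow with relative error at most $2\sqrt\varepsilon$, apart from the effect of noise.

**Lemma 1.** *Let $\varepsilon\le1/2$ and $y=h+\xi$, where $h\in\mathcal H$ and $\xi$ has level $\rho$ at length $t$. Put $e(s)=h-\widehat\mu(s)$. For $0\le s_0\le s_1\le t$,*

$$\|e(s_1)\|\le\|S_{s_1-s_0}e(s_0)\|+2\sqrt\varepsilon\,\|e(s_0)\|+6\rho .$$

*Proof.* Let $r=e+\xi$ be the residual and $g=\widehat\mu'$ the current direction. During a step that began with maximum correlation $\widehat C$, the residual moves a distance of at most $\varepsilon\widehat C$. Hence $\langle g,r\rangle\ge(1-\varepsilon)\widehat C$ and $C(r)\le(1+\varepsilon)\widehat C$, which gives

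$$C(r)-\langle g,r\rangle\le4\varepsilon\langle g,r\rangle=-2\varepsilon(\|r\|^2)'. \tag{3.3}$$

This also holds once the fit has converged, when $g=0$ and $C(r)=0$.

Let $\bar e$ be the flow started from $e(s_0)$ at time $s_0$, with $\bar e'=-v$, and put $\Delta=e-\bar e$. Then $\Delta'=v-g$, and $\langle\bar e,v-g\rangle\ge0$ by (3.1). Therefore

$$\tfrac12(\|\Delta\|^2)'\le\langle e,v-g\rangle=\langle r,v-g\rangle-\langle\xi,\Delta'\rangle\le-2\varepsilon(\|r\|^2)'-\langle\xi,\Delta'\rangle. \tag{3.4}$$

Write $d_i=\|e(s_i)\|$ and $\delta=\|\Delta(s_1)\|$. Both $\Delta(s_1)$ and $e(s_0)-e(s_1)$ have absolute norm at most $2t$. The noise condition gives

$$\|r(s_0)\|^2-\|r(s_1)\|^2\le d_0^2-d_1^2+2\rho(d_0+d_1)+2\rho^2\le(d_0+2\rho)^2.$$

Integrating (3.4) now yields $\delta^2\le4\varepsilon(d_0+2\rho)^2+2\rho\delta+2\rho^2$. It follows that

$$\delta\le(1+\sqrt3)\rho+2\sqrt\varepsilon\,(d_0+2\rho)\le2\sqrt\varepsilon\,d_0+6\rho. \qquad\square$$

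We apply Lemma 1 repeatedly, restarting the flow each time. Let

$$A(s)=\min\{\|\mu-h\|:\ h\in\mathcal H,\ T(h)\le s\}$$

be the error of the noiseless Lasso with bound $s$.

**Theorem 3.** *Suppose $R(\theta,K,\Lambda)$ holds and $\theta+2\sqrt\varepsilon\le\omega\le1/2$. Let $y=\mu+\xi$, where $\xi$ has level $\rho$ at length $t$. Put $L=2K+2$ and take $W>0$ with $W\ge\Lambda(17\|\mu\|+12\rho)$. If $t\ge WL^\ell$ for an integer $\ell\ge1$, then*

$$\|\widehat\mu(t)-\mu\|\le\omega^\ell\|\mu\|+8\sum_{i=0}^{\ell-1}\omega^{\ell-1-i}A(WL^i)+12\rho. \tag{3.5}$$

*Proof.* Set $s_0=0$, $s_i=WL^i$ for $0<i<\ell$, and $s_\ell=t$. Write $d_i=\|\mu-\widehat\mu(s_i)\|$ and $A_i=A(WL^i)\le\|\mu\|$. We show by induction that

$$d_{i+1}\le\omega d_i+8A_i+6\rho, \tag{3.6}$$

which implies (3.5).

The earlier instances of (3.6) give $d_i\le16\|\mu\|+12\rho$. Let $h_i$ attain $A_i$, and put $e=h_i-\widehat\mu(s_i)$. Then $T(e)\le2WL^i$ and $\|e\|\le d_i+A_i\le17\|\mu\|+12\rho$. Hence

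$$s_{i+1}-s_i\ge(2K+1)WL^i\ge K\,T(e)+\Lambda\|e\|,$$

so the reduction condition applies. The vector $y-h_i$ has level $\rho+A_i$. By Lemma 1,

$$d_{i+1}\le A_i+\omega(d_i+A_i)+6(\rho+A_i),$$

which gives (3.6). $\square$

The usual bound for the Lasso is a constant times $A(t)+\rho$. In (3.5), boosting pays the same noise term, but its bias is a geometrically weighted sum of the Lasso's past biases.

The noise level is small when the dictionary lies near a space of low dimension.

**Lemma 2.** *Let $\mathcal D$ be finite, $t\ge1$ and $D\ge\max\{1,\log(n|\mathcal D|)\}$. Suppose that for each $\delta\in(0,1]$, some subspace of dimension at most $D/\delta$ lies within distance $\sqrt\delta$ of every $g\in\mathcal D$. Then, with probability at least $1-2/n$, the vector $z\sim N(0,\sigma^2I)$ has level*

$$\rho=3(1+\sigma)\sqrt D\,(t/n)^{1/3}$$

*at length $t$.*

*Proof.* Take $\delta=(nt^2)^{-1/3}$, and let $\Pi$ project onto the corresponding subspace. By Gaussian tail bounds, each of

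$$\|\Pi z\|\le\frac{\sigma}{\sqrt n}\Big(\sqrt{D/\delta}+\sqrt{2\log n}\Big),\qquad C(z-\Pi z)\le\sigma\sqrt{2\delta D/n}$$

holds with probability at least $1-1/n$. These inequalities give $\|\Pi z\|\le\rho$ and $2t\,C(z-\Pi z)\le\rho^2$. Finally, $|\langle z,u\rangle|\le\|\Pi z\|\,\|u\|+C(z-\Pi z)\,T(u)$. $\square$

## 4. Stagewise properties.

Every dictionary satisfies a reduction condition. The proof compares the residual with an earlier residual, a device used for the pure greedy algorithm by Konyagin and Temlyakov (1999) and Sil'nichenko (2004), and with shrinkage by Nelson and Temlyakov (2013). We have not optimized the exponent.

**Lemma 3.** *For $e_0\ne0$,*

$$\|S_te_0\|^2\le50\,\big(1+t/T(e_0)\big)^{-13/4}\,\|e_0\|^2.$$

*Proof.* By homogeneity we may take $T(e_0)=1$. Start the clock at $\tau=1$, so that $T(e(\tau))\le\tau$, and write $E(\tau)=\|e(\tau)\|^2$ and $C(\tau)=C(e(\tau))$. For $1\le s\le\tau$, (3.2) gives

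$$E(\tau)+E(s)=2\langle e(\tau),e(s)\rangle+\|e(\tau)-e(s)\|^2\le2s\,C(\tau)+(\tau-s)[C(s)-C(\tau)].$$

With $\tau=4s/3$ this becomes

$$E(\tau)+E(s)\le\tfrac54\,\tau C(\tau)+\tfrac13\,sC(s). \tag{4.1}$$

Put $\kappa=13/4$, $\phi=(4/3)^\kappa=2.547\ldots$ and $I(x)=\int_x^\infty\tau^{\kappa-1}E(\tau)\,d\tau$. The integral is finite because the flow reaches zero. Integration by parts shows that

$$2\int_x^\infty\tau^\kappa C(\tau)\,d\tau=x^\kappa E(x)+\kappa I(x).$$

Integrate (4.1) over $s\ge1$ against $\tau^{\kappa-1}d\tau=\phi\,s^{\kappa-1}ds$ to obtain

$$I(\tfrac43)+\phi I(1)\le\tfrac58\big[\phi E(\tfrac43)+\kappa I(\tfrac43)\big]+\tfrac{\phi}{6}\big[E(1)+\kappa I(1)\big].$$

Since $E$ and $I$ decrease and $5\kappa/8>1$,

$$\Big[\phi\Big(1-\frac\kappa6\Big)-\Big(\frac{5\kappa}8-1\Big)\Big]I(1)\le\frac{19}{24}\,\phi\,E(1).$$

The bracket exceeds $0.136$ and the coefficient on the right is below $2.02$, so $I(1)\le15E(1)$. Consequently $\tau^\kappa E(\tau)\le E(1)+\kappa I(1)\le50E(1)$. $\square$

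The second property is stability under a change of inner product. It will let us replace an observed design by a smoother one.

**Lemma 4.** *Let $\langle\cdot,\cdot\rangle_*$ be a second inner product on $\mathcal H$ with*

$$|\langle u,w\rangle_*-\langle u,w\rangle|\le\eta\,\|u\|\,\|w\|,\qquad\eta\le1/2. \tag{4.2}$$

*Let $e$ and $e_*$ be the flows (3.1) for the two inner products, with the same set $\mathcal D$ and the same starting point $e_0$. Then*

$$\|e(t)-e_*(t)\|\le4\eta\Big(\|e_0\|+\int_0^t\|e'\|\Big).$$

*Proof.* Let $B(u,w)=\langle u,w\rangle_*-\langle u,w\rangle$ and $\Delta=e-e_*$, so that $\Delta'=v_*-v$. By (3.1), $\langle e_*,\Delta'\rangle_*\ge0$ and $\langle e,\Delta'\rangle\le0$. Hence

$$\tfrac12(\|\Delta\|_*^2)'\le\langle e,\Delta'\rangle_*\le B(e,\Delta').$$

Integrating by parts, for $s\le t$,

$$\tfrac14\|\Delta(s)\|^2\le B(e(s),\Delta(s))-\int_0^sB(e',\Delta)\le\eta\Big(\|e_0\|+\int_0^t\|e'\|\Big)\max_{[0,t]}\|\Delta\|.$$

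Now maximize over $s$. $\square$

## 5. Stump properties.

Lemma 3 is too weak for Theorem 1. We will show that stumps satisfy the reduction condition with $K=5$ and with $\theta$ as small as we please.

Divide $[0,1]$ into $M$ equal cells. Let $\mathcal H_j$ be the functions of covariate $j$ that are constant on cells and have sample mean zero. Then $\mathcal H=\mathcal H_1+\dots+\mathcal H_p$, and we write $u=\sum u_j$ accordingly.

Given functions $q_{jk}(s,s')=q_{kj}(s',s)$ on $[0,1]^2$, define a symmetric bilinear form $\langle\cdot,\cdot\rangle_*$ as follows. It agrees with $\langle\cdot,\cdot\rangle$ on each $\mathcal H_j$, and

$$\langle u_j,w_k\rangle_*=\frac1{n^2}\sum_{i,i'}q_{jk}(x_{ij},x_{i'k})\,u_j(x_{ij})\,w_k(x_{i'k})\qquad(j\ne k). \tag{5.1}$$

Let $\|\cdot\|_P$ denote the $L^2(P)$ norm.

**Lemma 5.** *For each $\eta\in(0,1/2]$ there are Lipschitz functions $q_{jk}$, not depending on $n$, such that for large $n$ the following hold with probability at least $1-1/n$:*

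(i) *$\frac12\|u\|_P^2\le\|u\|^2\le2\|u\|_P^2$ for every additive function $u$ whose components are constant on cells;*

(ii) *$\sum_j\|u_j\|^2\le2b^2\|u\|^2$ for $u\in\mathcal H$;*

(iii) *the form $\langle\cdot,\cdot\rangle_*$ satisfies (4.2).*

*If the density is Lipschitz, one choice of the $q_{jk}$ serves with $\eta=c\,n^{-a/2}\sqrt{\log n}$.*

The proof is in the Appendix. For the rest of the section we work on this event. Every cell is then occupied, and the sum of the $\mathcal H_j$ is direct.

For covariate $j$, let $\pi_m$ be the fraction of observations in cell $m$, and put

$$F_m=\pi_1+\dots+\pi_m,\qquad w_m=\sqrt{F_m(1-F_m)}.$$

The standardized stumps are $\pm g_{jm}$, where

$$g_{jm}=\big(\mathbf 1\{\text{cell}>m\}-(1-F_m)\big)/w_m,\qquad 1\le m<M.$$

The residuals always have mean zero, so boosting least squares stumps is exactly (2.1) with this dictionary. The $g_{jm}$ form a basis of $\mathcal H$, in which $u$ has coordinates $w_m[u_j(m+1)-u_j(m)]$. Thus $T(u)$ is the sum of the absolute values of these coordinates. In particular, it is at most half the summed total variation of the $u_j$.

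The Lasso's sign restriction ties the sign of a coefficient to that of its correlation. For stumps, a restriction of this kind holds automatically for the residual.

**Lemma 6.** *Let $r\in\mathcal H_j$ and $s=\pm1$. If*

$$s\langle g_{jm},r\rangle=\max_{m'}|\langle g_{jm'},r\rangle|=\widehat C>0,$$

*then $s[r(m+1)-r(m)]>0$.*

*Proof.* We may take $s=1$. Put $R_k=\sum_{l>k}\pi_lr(l)$, so that $\langle g_{jk},r\rangle=R_k/w_k$. Then $R_m=\widehat Cw_m$, and $R_k\le\widehat Cw_k$ for $0\le k\le M$, both sides vanishing at the endpoints. Therefore

$$r(m+1)-r(m)=\frac{R_m-R_{m+1}}{\pi_{m+1}}+\frac{R_m-R_{m-1}}{\pi_m}\ge\widehat C\Big[\frac{w_m-w_{m-1}}{\pi_m}-\frac{w_{m+1}-w_m}{\pi_{m+1}}\Big].$$

The bracket is positive because $\sqrt{F(1-F)}$ is strictly concave. $\square$

Each Stagewise step thus removes variation from the residual as seen along the chosen covariate. It may add variation along the other covariates. Under (5.1), the amount added is governed by the Euclidean speed of the flow, and (3.2) forces that speed to become small.

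**Lemma 7.** *The flow for $\langle\cdot,\cdot\rangle_*$ started at $e_0$ reaches zero by time $2T(e_0)+\Lambda_1\|e_0\|$. The constant $\Lambda_1$ depends only on $p$, $b$ and the Lipschitz constants of the $q_{jk}$.*

*Proof.* For $e\in\mathcal H$, let $(Ne)_j$ be the orthogonal projection onto $\mathcal H_j$ of the function

$$s\mapsto\sum_{k\ne j}\frac1n\sum_{i'}q_{jk}(s,x_{i'k})\,e_k(x_{i'k}). \tag{5.2}$$

If the $q_{jk}$ have Lipschitz constant $\Lambda_0$, then (5.2) has Lipschitz constant at most $\Lambda_0\sum_k\|e_k\|$. The projection averages within cells and subtracts the mean, and neither operation increases total variation. By parts (ii) and (iii) of Lemma 5,

$$T(Ne)\le\lambda\|e\|_*,\qquad\lambda=\lambda(p,b,\Lambda_0). \tag{5.3}$$

Now let $e(t)$ be the flow, with $e'=-v$, and put $r=e+Ne$. By (5.1),

$$\langle g_{jm},e\rangle_*=\langle g_{jm},r_j\rangle .$$

Suppose $e(t)\ne0$. By Lemma 6, whenever $sg_{jm}$ is active, the corresponding coordinate of $r$ is nonzero and has sign $s$. The vector $v$ is a convex combination of active stumps, and $r'=-v-Nv$. The term $-v$ therefore lowers $T(r)$ at unit rate, and (5.3) gives

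$$T(r)'\le-1+\lambda\|v\|_*$$

almost everywhere. The stumps have unit length in both inner products, so the initial maximum correlation is at most $\|e_0\|_*$. Integrating and using (3.2), we find that as long as $e(t)\ne0$,

$$t\le T(r(0))+\lambda\int_0^t\|v\|_*\le T(e_0)+\lambda\|e_0\|_*+\lambda\sqrt{t\,\|e_0\|_*}.$$

Hence $t\le2T(e_0)+(2\lambda+\lambda^2)\|e_0\|_*$. Finally, $\|e_0\|_*\le2\|e_0\|$. $\square$

**Lemma 8.** *On the observed design, the stumps satisfy $R(10\eta,5,5\Lambda_1)$.*

*Proof.* Given $e_0\ne0$, put $U=T(e_0)+\Lambda_1\|e_0\|$ and $e_1=S_Ue_0$. By (3.2),

$$\|e_1\|\le\|e_0\|,\qquad 2T(e_1)+\Lambda_1\|e_1\|\le4U,\qquad C(e_1)\le\|e_0\|^2/(2U).$$

Run both flows from $e_1$ for a time $4U$. The flow for $\langle\cdot,\cdot\rangle_*$ ends at zero, by Lemma 7. The flow on the observed design travels a distance of at most $\sqrt{4U\,C(e_1)}\le\sqrt2\,\|e_0\|$, by (3.2). Lemma 4 then gives

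$$\|S_{5U}e_0\|\le4\eta(1+\sqrt2)\|e_0\|\le10\eta\|e_0\|. \qquad\square$$

*Proof of Theorem 1.* Let $\bar f$ be obtained by replacing each $f_j$, on each cell, by its value at the midpoint. Every cell has mass at most $2b/M$, both under $P$ and in the sample. The oscillations of $f_j$ on the cells sum to at most its total variation. Therefore

$$\max\{\|f-\bar f\|,\ \|f-\bar f\|_P\}\le V\sqrt{2b/M}\le c\,n^{-1/3}. \tag{5.4}$$

Let $\mu\in\mathcal H$ be $\bar f$ less its sample mean. Then $\|\mu\|\le T(\mu)\le V$, and $A(s)=0$ for $s\ge V$.

Next we check the noise condition. Two stumps on the same covariate have squared correlation $\exp(-|o-o'|)$, where $o$ and $o'$ are their log odds $\log[F_m/(1-F_m)]$. These log odds lie in $[-\log n,\log n]$. Cut that range into intervals of length $\delta$ and, for each covariate, pick one stump from each occupied interval. The chosen stumps span a space within distance $\sqrt\delta$ of every stump. Lemma 2 therefore applies with $D=c\log n$. By (5.4), and since members of $\mathcal H$ have mean zero, $\xi=y-\bar y-\mu$ has level

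$$\rho=c\,(t/n)^{1/3}\sqrt{\log n}$$

with probability at least $1-2/n$.

For large $n$ we have $\rho\le1$. Apply Theorem 3 to $y-\bar y$, using Lemma 8, with $L=12$ and $W=V+5\Lambda_1(17V+12)$. If $10\eta+2\sqrt\varepsilon\le\omega\le1/2$ and $t\ge12^\ell W$ with $\ell\ge1$, then

$$\|\widehat\mu(t)-\mu\|\le\omega^\ell V+12\rho .$$

In case (a), take $\omega=12^{-1/(3\gamma)}$, $\eta=\omega/20$ and $\ell=\lfloor\log_{12}(t/W)\rfloor$. Then

$$\omega^\ell\le(12W/t)^{1/(3\gamma)}=c\,n^{-1/3}.$$

In case (b), the last statement of Lemma 5 permits $\omega=n^{-a/3}$, with $W$ independent of $n$. Taking $\ell=\lceil1/a\rceil$ gives $\omega^\ell\le n^{-1/3}$, and any constant $t\ge12^\ell W$ will do.

In both cases $\|\widehat\mu(t)-\mu\|\le c\rho$. By (5.4) and a Gaussian tail bound, $\bar y$ is within $c\rho$ of the sample mean of $\bar f$ with probability at least $1-1/n$. Thus $\|\widehat f_t-\bar f\|\le c\rho$. Lemma 5(i) and (5.4) now give (2.3). $\square$

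## 6. Proof of Theorem 2.

For larger trees we use only Lemma 3. It suffices whenever the Lasso's own bias decays more slowly than $t^{-13/8}$. Livshitz (2007) found a similar phenomenon in noiseless approximation, where the pure greedy algorithm is optimal on sufficiently rough classes.

**Lemma 9.** *For $0<\nu<13/8$ there are constants $\varepsilon_0(\nu)>0$ and $c(\nu)$ with the following property, for every dictionary. Suppose $\|\mu\|\le A_0$ and $A(s)\le A_0s^{-\nu}$ for $s\ge1$, and that $y-\mu$ has level $\rho$ at length $t\ge c(\nu)$. If $\varepsilon\le\varepsilon_0(\nu)$, then*

$$\|\widehat\mu(t)-\mu\|\le c(\nu)A_0\,t^{-\nu}+12\rho .$$

*Proof.* Lemma 3 gives $R(\theta,K,0)$ with $\theta=\sqrt{50}\,(1+K)^{-13/8}$, for any $K$. Put $L=2K+2$ and $\omega=L^{-\nu}/2$. Since $\nu<13/8$, we can fix $K$ so large that $\theta\le\omega/2$. Let $\varepsilon_0=\omega^2/16$.

Apply Theorem 3 with $W=1$ and $\ell=\lfloor\log_Lt\rfloor$. The first term of (3.5) is at most $A_0L^{-\nu\ell}$. The sum is geometric, and the second term is at most $16A_0L^{-\nu(\ell-1)}$. $\square$

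The required bias bounds are proved in the Appendix.

**Lemma 10.** *Let $f$ have order $d$ and smoothness $\alpha$. On every design, $A(s)\le c\,s^{-\nu}$ for $s\ge1$, where*

- *$\nu=\alpha/(d-\alpha)$ for sign trees of depth $d$, if $\alpha<d$;*
- *$\nu=2\alpha/(d-2\alpha)$ for least squares trees of depth $2d$, if $\alpha<d/2$.*

It remains to find the noise levels. Trees of fixed depth induce at most $n^c$ different partitions of the sample.

*Sign trees.* Replace each covariate by its ranks, breaking ties arbitrarily, and put $J=1+\lceil\log_2n\rceil$. Any interval of ranks is a disjoint union of at most $2J$ dyadic intervals. A sign tree of depth $d$ is therefore a signed sum of the indicators of at most $(4J)^d$ disjoint dyadic boxes, each involving at most $d$ covariates.

These dyadic boxes make up at most $(pJ)^d$ partitions of the sample. The number of them with sample mass at least $\delta/(4J)^d$ is thus at most $(4pJ^2)^d/\delta$. Their indicators span a space within distance $\sqrt\delta$ of every sign tree, since the remaining boxes of a tree have total mass at most $\delta$. Lemma 2 gives

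$$\rho=c\,(t/n)^{1/3}(\log n)^d. \tag{6.1}$$

*Least squares trees.* Here $C(z)$ is the largest norm of the projection of $z$ onto one of at most $n^c$ spaces of bounded dimension. Hence $C(z)\le c\sqrt{\log n/n}$ with probability at least $1-1/n$. Since $|\langle z,u\rangle|\le C(z)T(u)$, we may take

$$\rho^2=c\,t\sqrt{\log n/n}. \tag{6.2}$$

We can now apply Lemma 9 in each case.

(a) The assumption $\alpha<13d/21$ says that $\nu=\alpha/(d-\alpha)<13/8$. The stated $t$ makes $t^{-\nu}=(t/n)^{1/3}=n^{-\alpha/(2\alpha+d)}$, and (6.1) gives the result.

(b) The assumption $\alpha<13d/42$ says that $\nu=2\alpha/(d-2\alpha)<13/8$. The stated $t$ makes both $t^{-2\nu}$ and (6.2) of order $(\log n/n)^{2\alpha/(2\alpha+d)}$.

(c) We have $A(s)\le V$ always, and $A(s)=0$ for $s\ge V$, so $\nu=8/5$ is permitted. With $t=n^{5/29}$ the squared error is at most $c\,n^{-16/29}(\log n)^{2d}$, and $16/29>0.55$. $\square$

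## 7. Open questions.

For stumps, Lemma 8 allows any polynomial decay of the bias, provided $\varepsilon$ is small enough. For deeper trees we have only the exponent $13/8$ of Lemma 3, and this is the source of the restrictions in Theorem 2. We do not know whether deeper trees attain $n^{-2/3}$ in case (c).

Theorem 2 assumes that each step finds the best tree of the given depth. Recursive splitting does this for stumps, but not in general. Our values of $\varepsilon_0$ are also far smaller than those used in practice. We have shown that shrinkage is sufficient for optimal rates, and not that it is necessary.

## Appendix

**A.1. Proof of Lemma 5.** Let $\mathcal S$ be the space of additive functions with components constant on cells. Its dimension is at most $1+pM$. Under Lebesgue measure, the constant term and the centered components of $u\in\mathcal S$ are orthogonal. The bounds on the density therefore give

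$$\|u\|_\infty^2\le b(1+pM)\|u\|_P^2,\qquad\sum_j\operatorname{var}_P(u_j)\le b^2\operatorname{var}_P(u). \tag{A.1}$$

We use the matrix Chernoff inequality [Tropp (2012), Theorem 1.1] in the following form. If $\|u\|_\infty^2\le R\|u\|_P^2$ on a space of dimension $m$, and $0<\zeta\le1$, then

$$\big|\,\|u\|^2-\|u\|_P^2\,\big|\le\zeta\|u\|_P^2 \tag{A.2}$$

for all $u$ in the space, with probability at least $1-2m\exp\{-n\zeta^2/(3R)\}$.

Hence (A.2) holds on $\mathcal S$ with $\zeta=c\sqrt{M\log n/n}$, with probability at least $1-1/n$. For large $n$ we have $\zeta\le1/3$, which proves (i).

A function $u_j\in\mathcal H_j$ has sample mean zero, so (A.2) gives $\|u_j\|^2\le(1+\zeta)\operatorname{var}_P(u_j)$. Summing over $j$, and using (A.1) and (A.2), proves (ii).

For (iii) we use the compactness of conditional expectation operators, as in Breiman and Friedman (1985). Let $\bar q_{jk}$ be the joint density of covariates $j$ and $k$ divided by the product of their marginal densities. It is bounded. For any $\eta'>0$ we can therefore choose a Lipschitz $q_{jk}$ within distance $\eta'$ of it in $L^2(P_j\times P_k)$. Let $\Lambda_0\ge1$ bound the absolute values and Lipschitz constants of these functions.

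Take $u_j\in\mathcal H_j$ and $w_k\in\mathcal H_k$ of unit length. By (A.2) and the Cauchy–Schwarz inequality,

$$\Big|\langle u_j,w_k\rangle-\iint q_{jk}\,u_jw_k\,dP_j\,dP_k\Big|\le c(\zeta+\eta').$$

Expression (5.1) is the same double integral with the sample marginals in place of $P_j$ and $P_k$. By (A.2), this changes each cell mass by a factor between $1-\zeta$ and $1+\zeta$. Moreover $q_{jk}$ varies by at most $2\Lambda_0/M$ on each pair of cells. The two integrals thus differ by at most $c\Lambda_0(\zeta+1/M)$.

Summing over $j\ne k$ and using (ii), we obtain (4.2) with constant

$$c\,[\eta'+\Lambda_0(\zeta+1/M)],\qquad c=c(p,b).$$

Choose first $\eta'$ small and then $n$ large. If the density is Lipschitz, take $q_{jk}=\bar q_{jk}$ and $\eta'=0$. $\square$

**A.2. Proof of Lemma 10.** It suffices to treat one component. Extend it to a compactly supported function $f$ on $\mathbb R^d$ with $C^\alpha$ norm at most $cV$.

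Take a smooth, compactly supported kernel with integral one and vanishing moments of orders $1,\dots,\lceil\alpha\rceil$. Let $f_l$ be $f$ smoothed with bandwidth $2^{-l}$, and put $u_0=f_0$ and $u_l=f_l-f_{l-1}$. Taylor's theorem gives

$$\|f-f_l\|_\infty\le c\,2^{-l\alpha},\qquad\|\partial^mu_l\|_\infty\le c\,2^{l(|m|-\alpha)}\quad(|m|\le d).$$

A smooth partition of unity cuts $u_l$ into $O(2^{ld})$ pieces $\psi$. Each is supported in a cube $Q$ of side $O(2^{-l})$, and the cubes have bounded overlap. With $\psi^\sharp=\partial_1\cdots\partial_d\psi$, we have $\int|\psi^\sharp|\le c\,2^{-l\alpha}$ and

$$\psi(x)=\int\psi^\sharp(s)\,\mathbf 1\{x\ge s\}\,ds=\int\psi^\sharp(s)\,\mathbf 1\{x\in Q,\ x\ge s\}\,ds, \tag{A.3}$$

the inequalities being coordinatewise.

The indicator $\mathbf 1\{x\ge s\}$ is the average of the constant tree and a sign tree of depth $d$, so its absolute norm is at most 1. For sign trees, the first form of (A.3) therefore gives $T(u_l)\le c\,2^{l(d-\alpha)}$.

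The set $\{x\in Q,\ x\ge s\}$ is a leaf of a tree of depth at most $2d$. For least squares trees, its indicator has absolute norm at most $\sqrt{\pi_Q}$, where $\pi_Q$ is the sample mass of $Q$. By the Cauchy–Schwarz inequality, $\sum_Q\sqrt{\pi_Q}\le c\,2^{ld/2}$. The second form of (A.3) then gives $T(u_l)\le c\,2^{l(d/2-\alpha)}$.

Summing over levels, $T(f_l)$ obeys the same bounds. Choose the largest $l$ for which the bound is at most $s$; then $A(s)\le c\,2^{-l\alpha}\le c\,s^{-\nu}$. If there is no such $l$, then $s$ is bounded and $A(s)\le\|\mu\|$ suffices. $\square$
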